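# A short proof of the Maloni–Series top terms formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maloni and Series expressed the top terms of the trace polynomial of a simple closed curve in Kra's plumbing construction through its Dehn–Thurston coordinates. We give a direct proof, without induction or trace identities. After a translation of the cusp coordinates the holonomy is a continued fraction, so the top terms of its trace come from a single product of linear factors. A reflection then identifies the twist. The argument also gives the entire trace polynomial, for simple and non-simple curves.

## 1. Introduction

Let $\Sigma$ be an oriented surface of finite type and negative Euler characteristic, cut into pairs of pants by curves $\sigma_1,\dots,\sigma_\xi$. Kra's plumbing construction [Kr] replaces each pair of pants by a thrice-punctured sphere and glues across $\sigma_k$ with a complex parameter $\tau_k$. The result is a projective structure with holonomy $\rho:\pi_1(\Sigma)\to PSL(2,\mathbb C)$.

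For a simple closed curve $\gamma$, let $q_k$ be its geometric intersection number with $\sigma_k$, let $p_k$ be its Dehn–Thurston twist about $\sigma_k$, and put $q=\sum q_k$. In minimal position, the pants curves cut $\gamma$ into arcs. An *scc-arc* is one that joins a boundary component of a pair of pants to itself. Let $h$ be the number of scc-arcs. The definitions of $\rho$ and $p_k$ are recalled in §2.

**Theorem 1** (Maloni–Series [MS]). *Let $\gamma$ be a connected, essential, non-peripheral simple closed curve. If $q>0$, then*

$$
\begin{aligned}
\operatorname{Tr}\rho(\gamma)
&=\pm i^q2^h\prod_{k:\,q_k>0}\Big(\tau_k+\frac{p_k-q_k}{q_k}\Big)^{q_k}+E\\
&=\pm i^q2^h\,\tau_1^{q_1}\cdots\tau_\xi^{q_\xi}\Big(1+\sum_{k:\,q_k>0}\frac{p_k-q_k}{\tau_k}\Big)+E',
\end{aligned}
$$

*where $E$ and $E'$ are polynomials of total degree at most $q-2$ and of degree at most $q_k$ in each $\tau_k$. If $q=0$, then $\gamma$ is parallel to a pants curve and $\rho(\gamma)$ is parabolic, with trace $\pm2$.*

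### Previous work

The formula is due to Keen and Series [KS] for the once-punctured torus, and appears in Series [S] for the twice-punctured torus. Chiang [C1, C2] related trace polynomials to intersection numbers on the four- and five-punctured spheres. Maloni [M] used the general theorem to find the asymptotic directions of pleating rays.

The only proof of the general theorem that I know of is the one in [MS]. It puts $\gamma$ in Penner's standard position, derives a normal form for the holonomy word, and uses three inductions:

- one, with a case analysis, converts Penner's twist into $p_k$;
- one on $q$, with three cases, treats curves without scc-arcs;
- one on $h$, with four cases, inserts the scc-arcs.

The last two rest on the identity $\operatorname{Tr}AB+\operatorname{Tr}AB^{-1}=\operatorname{Tr}A\operatorname{Tr}B$.

### What is new

We replace this argument by a direct computation of the whole trace.

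**Theorem 2.** *Let $\gamma$ be an oriented closed curve, not necessarily simple, that crosses the pants curves transversally $q>0$ times, with $q$ minimal in its free homotopy class. Number the crossings in order by $j\in\mathbb Z/q$. Let crossing $j$ lie on $\sigma_{k(j)}$, and let $\alpha_j$ be the arc from crossing $j$ to crossing $j+1$. With the positive integers $c_j$ and rational numbers $m_j$ defined in (3) and (4) below,*

$$
\operatorname{Tr}\rho(\gamma)=\pm i^q\,c_1\cdots c_q
\sum_{\substack{S\subset\mathbb Z/q\\ S\cap(S+1)=\emptyset}}\ \prod_{j\in S}c_j^{-2}\prod_{j\notin S\cup(S+1)}\big(\tau_{k(j)}-m_j\big). \tag{1}
$$

*If $\gamma$ is simple and in the symmetric position of §2.3, then:*

*(i) $c_j=2$ if $\alpha_j$ is an scc-arc, and $c_j=1$ otherwise;*

*(ii) $\sum_{j:\,k(j)=k}m_j=q_k-p_k$ for every $k$ with $q_k>0$.*

**Proof of Theorem 1 from Theorem 2.** Suppose $q>0$. By (i), $c_1\cdots c_q=2^h$. A term of (1) with $S\neq\emptyset$ omits at least two of the $q$ linear factors, so it belongs to the remainder. By (ii), the term with $S=\emptyset$ is

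$$
\prod_j\big(\tau_{k(j)}-m_j\big)=\prod_{k:\,q_k>0}\big(\tau_k^{q_k}+(p_k-q_k)\tau_k^{q_k-1}+\text{lower powers of }\tau_k\big).
$$

This gives both forms of the formula. If $q=0$, then $\gamma$ lies in a pair of pants and is parallel to a boundary component. Its holonomy in a cusp coordinate is then $z\mapsto z\pm2$. ∎

We take only definitions from [MS]. The proof of Theorem 2 uses the following textbook fact [FM, Proposition 2.2].

**Fact.** *An essential simple arc in a pair of pants is determined, up to reversal and isotopy with endpoints sliding on the boundary, by the boundary components that contain its endpoints.*

The algebra is classical. The expansion (1) is the cyclic form of Euler's rule for continuants [GKP, §6.7]. For the once-punctured torus, the continued fraction is already visible in the generator $z\mapsto\mu+1/z$ used in [KS]. The symmetric definition of the twist is D. Thurston's [T].

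## 2. Definitions

The conventions are those of [MS, §3.1 and §§4.1–4.3].

### 2.1. Cusp coordinates

Let $\Gamma\subset PSL(2,\mathbb Z)$ be generated by $\zeta\mapsto\zeta+2$ and $\zeta\mapsto\zeta/(2\zeta+1)$. The thrice-punctured sphere $\mathbb P=\mathbb H/\Gamma$ is the double of the ideal triangle $\Delta$ with vertices $0,1,\infty$. The sides of $\Delta$ project to the three *seams*. Let $R$ be the reflection of $\mathbb P$ in the seams.

The rotations of $\Delta$ are

$$
\Omega_\infty(\zeta)=\zeta,\qquad \Omega_0(\zeta)=1-\frac1\zeta,\qquad \Omega_1(\zeta)=\frac1{1-\zeta}.
$$

They lie in $PSL(2,\mathbb Z)$ and satisfy $\Omega_\epsilon(\epsilon)=\infty$. The function $z=\Omega_\epsilon(\zeta)$ identifies a neighbourhood of the cusp $\epsilon$ with $\{\operatorname{Im}z>1\}/2\mathbb Z$. A *cusp coordinate* is a branch of this function. Continuing it along a path in $\mathbb P$ lifts that path to $\mathbb H$. Two properties are immediate.

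**(a)** Two cusp coordinates at the same point differ by an even integer. In any cusp coordinate, the lines $\operatorname{Re}z\in\mathbb Z$ project to seams, and $R$ lifts to $z\mapsto-\bar z$.

**(b)** Cusp coordinates at the two ends of a path, continued along the path, differ by an element of $PSL(2,\mathbb Z)$. This element is $\Omega_\epsilon g\,\Omega_{\epsilon'}^{-1}$ for some $g\in\Gamma$.

### 2.2. Plumbing and holonomy

Take one copy of $\mathbb P$ for each pair of pants. The two sides of $\sigma_k$ correspond to two cusps, possibly of the same copy, with coordinates $z$ and $z'$. For $\operatorname{Im}\tau_k>2$, truncate both cusps at height $\frac12\operatorname{Im}\tau_k$ and glue by

$$
z+z'=\tau_k. \tag{2}
$$

We identify $\Sigma$ with the base surface, on which every $\tau_k$ equals $1+4i$. The marking is carried to other parameter values by continuity.

The holonomy of a loop is the composite of the coordinate changes along it: those of (b) inside the pants, and (2) at each crossing. The marking convention means that the branches $z,z'$ at a crossing are chosen once, on the base surface, so that $z+z'=1+4i$ there. After that, only the value of $\tau_k$ in (2) varies. This rule defines $\rho$ for all $\tau\in\mathbb C^\xi$.

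### 2.3. The twist

On the base surface the seams match, and the reflections fit together into an involution $R$ of $\Sigma$. Extend $z$ across $\sigma_k$ by $z=1+4i-z'$, and let

$$
A_k=\{\tfrac32\le\operatorname{Im}z\le\tfrac52\}/2\mathbb Z .
$$

These are disjoint $R$-invariant annuli around the pants curves. The dual curve $D_k$ of the marking meets $A_k$ in the two arcs $\operatorname{Re}z=\pm\frac12$, midway between the seams. (When the same pair of pants lies on both sides of $\sigma_k$, the curve $D_k$ consists by convention of two parallel loops.)

Isotope a simple closed curve $\gamma$ with $q>0$ into *symmetric position*:

- $\gamma$ crosses each $A_k$ in $q_k$ strands, each meeting $\sigma_k$ once;
- these strands are transverse to $D_k$, with endpoints off $D_k$;
- the part of $\gamma$ outside the annuli is $R$-invariant.

Orient a strand and the two arcs of $D_k\cap A_k$ in the same direction across $A_k$. Count $+1$ each time the strand crosses $D_k$ from left to right, and $-1$ each time it crosses from right to left. The count does not depend on the direction chosen. The *twist* $p_k$ is the sum of these counts over the $q_k$ strands. Thus right twisting is positive.

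## 3. Proof of Theorem 2

### Step 1. The holonomy is a continued fraction

At crossing $j$, choose cusp coordinates as in §2.2: $z_j$ on the side from which $\gamma$ arrives, and $z_j'$ on the side into which it departs. By (b), along $\alpha_j$ we have

$$
z_j'=\frac{a_jz_{j+1}+b_j}{c_jz_{j+1}+d_j},\qquad
\begin{pmatrix}a_j&b_j\\c_j&d_j\end{pmatrix}\in SL(2,\mathbb Z),\quad c_j\ge0. \tag{3}
$$

If $c_j$ were $0$, the lift of $\alpha_j$ would have both ends on the horocycle $\operatorname{Im}z_j'=2$. Then $\alpha_j$ could be homotoped into the pants curve and pushed across it, contradicting minimality. So $c_j\geq1$, and we may put

$$
v_j=\frac{a_j}{c_j},\qquad u_{j+1}=-\frac{d_j}{c_j},\qquad m_j=u_j+v_j. \tag{4}
$$

These numbers have a simple meaning. In the coordinate $z_j'$, the lift of $\alpha_j$ leads to a horocycle based at $v_j$. In the coordinate $z_j$, the lift of $\alpha_{j-1}$ comes from a horocycle based at $u_j$.

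Since $a_jd_j-b_jc_j=1$, equation (3) can be written

$$
(z_j'-v_j)(z_{j+1}-u_{j+1})=-\frac1{c_j^2}.
$$

Move the origin to the cusp from which the curve has just come, by setting $w_j=z_j-u_j$. Write $x_j=\tau_{k(j)}-m_j$. The gluing relation (2) reads $w_j=x_j-(z_j'-v_j)$, and therefore

$$
\boxed{\,w_j=x_j+\frac1{c_j^2\,w_{j+1}}\,}
$$

The holonomy of $\gamma$ is the composite of these $q$ maps. Normalising each to have determinant one, we get, up to conjugacy,

$$
\rho(\gamma)=\pm(ic_1M_1)\cdots(ic_qM_q),\qquad
M_j=\begin{pmatrix}x_j&c_j^{-2}\\1&0\end{pmatrix}.
$$

Now expand the trace:

$$
\operatorname{Tr}(M_1\cdots M_q)=\sum_{e:\,\mathbb Z/q\to\{1,2\}}\ \prod_j(M_j)_{e(j-1),\,e(j)}.
$$

Index the terms by $S=e^{-1}(2)$. The lower right entries vanish, so only sets with $S\cap(S+1)=\emptyset$ contribute. For such a set, the $j$th factor is $c_j^{-2}$ if $j\in S$, is $1$ if $j\in S+1$, and is $x_j$ otherwise. This proves (1).

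### Step 2. The denominators

From now on $\gamma$ is simple and in symmetric position. Work in the coordinate $z=z_j'$, at the cusp where $\alpha_j$ starts.

The lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$ project to the seams leading to the two other cusps. The line $\operatorname{Re}z=\frac12$ projects to an altitude of $\Delta$ followed by its mirror image. This is a simple arc returning to the starting cusp, and its reverse lifts to $\operatorname{Re}z=-\frac12$.

By the Fact, $\alpha_j$ is isotopic to the truncation of one of these arcs. Such an isotopy does not change the horocycle on which the lift ends. Hence $v_j\in\frac12+\mathbb Z$ if $\alpha_j$ is an scc-arc, and $v_j\in\mathbb Z$ otherwise. Since $v_j=a_j/c_j$ is in lowest terms, this proves (i).

### Step 3. The twist

Fix $k$ with $q_k>0$. All sums in this step run over the $j$ with $k(j)=k$. For $x\notin\frac12+\mathbb Z$, write $[x]$ for the integer nearest to $x$.

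Suppose the strand through crossing $j$ enters $A_k$ at $\operatorname{Re}z_j=s_j$ and leaves at $\operatorname{Re}z_j'=t_j$, that is, at $\operatorname{Re}z_j=1-t_j$. In the coordinate $z_j$ it runs from the bottom of the annulus to the top, and $D_k$ is given by $\operatorname{Re}z_j\in\frac12+\mathbb Z$. Its contribution to $p_k$ is therefore $[1-t_j]-[s_j]=1-[s_j]-[t_j]$. Summing gives $q_k-p_k=\sum([s_j]+[t_j])$, so

$$
\sum m_j-(q_k-p_k)=\sum\big(u_j-[s_j]\big)+\sum\big(v_j-[t_j]\big). \tag{5}
$$

The right side has one term for each point $y\in\gamma\cap\partial A_k$. All these terms have the same description, which does not involve the orientation of $\gamma$. Take a cusp coordinate $z$ at $y$, and follow $\gamma$ from $y$ away from $A_k$ until it next meets an annulus. The lift of this arc ends on a horocycle based at some $r\in\mathbb Q$. By the meaning of $u_j$ and $v_j$ noted after (4), the term belonging to $y$ is

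$$
\delta(y)=r-[\operatorname{Re}z(y)].
$$

Adding an even integer to $z$ does not change $\delta(y)$, so the choice of cusp coordinate is immaterial.

Since $\gamma$ is in symmetric position, $R$ permutes the points $y$ together with their arcs. By (a) it acts as $z\mapsto-\bar z$, which negates both $r$ and $\operatorname{Re}z(y)$. Thus $\delta(Ry)=-\delta(y)$, and the right side of (5) is zero. This proves (ii) and completes the proof. ∎

## 4. Examples

These examples check the conventions and are not needed for the proof.

**Once-punctured torus.** For the loop formed by a seam, $q=1$, $c_1=1$ and $m_1=1$. Formula (1) gives $\pm i(\tau-1)$, as in [MS, §5.3.1].

**Four-punctured sphere.** For the dual curve, $q=2$, $c_1=c_2=2$ and $m_1=m_2=1$. Up to sign, (1) gives

$$
-4\big((\tau-1)^2+\tfrac14+\tfrac14\big)=-4\tau^2+8\tau-6.
$$

This agrees with [MS, §5.3.2], including the constant term.

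**Twice-punctured torus.** Glue two copies of $\mathbb P$, joining $\infty$ to $\infty$ with parameter $\tau_1$ and $0$ to $0$ with parameter $\tau_2$. Let $\gamma$ follow the seam between $0$ and $\infty$ in each copy, and cross each annulus within $0\le\operatorname{Re}z\le1$. Then $q_1=q_2=1$, $(p_1,p_2)=(1,-1)$ and $(m_1,m_2)=(0,2)$. Formula (1) gives $\pm\big(\tau_1(\tau_2-2)+2\big)$. Directly, with $K_k(z)=\tau_k-z$, the holonomy is

$$
K_1\circ(\Omega_0^{-1}K_2\,\Omega_0)=
\pm\begin{pmatrix}-1&\tau_1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\2-\tau_2&-1\end{pmatrix},
$$

which has the same trace. This confirms the sign of the twist. It also shows that $p_k$ can be odd, as it is in the examples of [MS, §3.3], despite a passing remark to the contrary in [MS, §3.1.2].
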